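\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Null sums of invariant sets]{Null sums of $\times p$- and
$\times q$-invariant sets of almost full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ and $Y$ be closed sets invariant under multiplication modulo one by
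$2$ and by $3$, respectively, whose dimensions add up to more than one.
Hochman and Shmerkin proved that $X+Y$ has dimension one, and Hochman asked
whether it has positive Lebesgue measure. We show that the answer is negative,
for any pair of bases and with both dimensions arbitrarily close to one. The
sum can even be null for any prescribed Hausdorff gauge of dimension one. We
also answer negatively the corresponding question of Glasscock, Moreira and
Richter on the upper density of sums of invariant sets of integers.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Furstenberg's work \cite{Fu67} led to the principle that expansions in two
multiplicatively independent bases have no structure in common. One way to test
this principle is to add a set defined in one base to a set defined in the
other. In the absence of common structure the sum should be as large as
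possible. This is known to be true when size is measured by dimension. In this
paper we show that it fails when size is measured by length or by density.

Throughout, $p,q\ge2$ are integers. They are \emph{multiplicatively
independent} if $\log p/\log q\notin\Q$. A non-empty compact set
$X\subset[0,1]$ is \emph{$\times p$-invariant} if $pX\subset X+\Z$. For a
$\times p$-invariant set $X$ and a $\times q$-invariant set $Y$ we consider the
sumsets
\[
X+\lambda Y:=\{x+\lambda y:x\in X,\ y\in Y\}
\]
and the set of \emph{null scalings}
\[
\cN(X,Y):=\{\lambda\in\R:\Leb(X+\lambda Y)=0\}.
\]
Three general facts describe what can be said about this set without any
arithmetic input. We recall their short proofs in
Subsection~\ref{sub:facts}.

\begin{fact}\label{fact1}
If $\dim_H X+\dim_H Y<1$, then $\cN(X,Y)=\R$.
\end{fact}

\begin{fact}\label{fact2}
If $\dim_H X+\dim_H Y>1$, then $\cN(X,Y)$ has Lebesgue measure zero.
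\end{fact}

\begin{fact}\label{fact3}
The set $\cN(X,Y)$ is a $G_\delta$ set. In particular, it is residual as soon
as it is dense.
\end{fact}

For multiplicatively independent $p$ and $q$, Hochman and Shmerkin \cite{HS12}
proved Furstenberg's sumset conjecture,
\begin{equation}\label{eq:HS}
\dim_H(X+\lambda Y)=\min\{1,\dim_H X+\dim_H Y\}
\qquad\text{for every }\lambda\ne0.
\end{equation}
The self-similar case had been obtained by Peres and Shmerkin \cite{PS09}. In
view of \eqref{eq:HS} and Fact~\ref{fact2} one may expect that
$\dim_H X+\dim_H Y>1$ implies $\Leb(X+Y)>0$. Whether this is so was asked by
Hochman \cite{Ho18}; see also the last section of \cite{GMR24}.

A \emph{gauge} is a non-decreasing function
$\varphi\colon(0,\infty)\to(0,\infty)$ with $\varphi(r)\to0$ as $r\to0$. We
denote the associated Hausdorff measure by $\cH^\varphi$, and say that $\varphi$
has \emph{dimension one} if $\log\varphi(r)/\log r\to1$ as $r\to0$. Our main
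theorem answers Hochman's question.

\begin{thm}\label{thm:main}
Let $p,q\ge2$ and $\epsilon>0$, let $\Lambda\subset\R$ be countable, and let
$\varphi$ be a gauge of dimension one. There exist a $\times p$-invariant set
$X$ and a $\times q$-invariant set $Y$ such that
\[
\dim_H X>1-\epsilon,\qquad \dim_H Y>1-\epsilon,
\]
and
\[
\cH^\varphi(X+\lambda Y)=0\qquad\text{for every }\lambda\in\Lambda.
\]
In particular, there are a $\times2$-invariant set $X$ and a
$\times3$-invariant set $Y$, both of dimension greater than $1-\epsilon$, with
$\Leb(X+Y)=0$.
\end{thm}

Thus no choice of gauge turns \eqref{eq:HS} into a positive lower bound valid
for all pairs with dimension sum greater than one. Taking $\Lambda=\Q$ and
$\varphi(r)=r$, we obtain from Fact~\ref{fact3} pairs for which $\cN(X,Y)$ is
residual and contains every rational number. By Fact~\ref{fact2}, the set
$\Lambda$ cannot be allowed to have positive measure.

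The theorem also bears on Furstenberg's intersection conjecture, proved by
Shmerkin \cite{Sh19} and by Wu \cite{Wu19}. For independent bases it bounds the
dimension of $X\cap(t-Y)$ by $\max\{0,\dim_H X+\dim_H Y-1\}$. In our examples
this bound is close to one, and yet the intersection is empty for almost every
$t$. For measures we get the following.

\begin{cor}\label{cor:measures}
For $p,q\ge2$ and $\epsilon>0$ there are probability measures $\mu$ and $\nu$
on $\T:=\R/\Z$, invariant and ergodic under multiplication by $p$ and by $q$,
with entropies greater than $(1-\epsilon)\log p$ and $(1-\epsilon)\log q$,
such that $\mu*\nu$ is singular.
\end{cor}

We turn to the integers. Following Glasscock, Moreira and Richter
\cite{GMR24}, a set $A\subset\N_0$ is called \emph{$\times p$-invariant} if it
is closed under deleting the last base-$p$ digit and under deleting the leading
base-$p$ digit. Its dimension is
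\[
\dim A:=\lim_{T\to\infty}\frac{\log\#(A\cap[0,T])}{\log T}.
\]
It is proved in \cite{GMR24} that $\dim(A+B)=\min\{1,\dim A+\dim B\}$ if $A$
and $B$ are invariant in multiplicatively independent bases. It is asked there
whether $\dim A+\dim B>1$ forces $A+B$ to have positive upper density. This
requires control of all large scales, while for Theorem~\ref{thm:main} a sparse
sequence of scales is enough. The answer is again negative.

\begin{thm}\label{thm:integers}
Let $p,q\ge2$ and $\epsilon>0$. There exist a $\times p$-invariant set
$A\subset\N_0$, a $\times q$-invariant set $B\subset\N_0$ and $c>0$ such that
$\dim A>1-\epsilon$, $\dim B>1-\epsilon$ and, for all sufficiently large $T$,
\[
\#\bigl((A+B)\cap[0,T]\bigr)\le
T\exp\left(-c\,\frac{\log T}{(\log\log T)^{20}}\right).
\]
In particular, $A+B$ has density zero.
\end{thm}

The sets in these theorems are defined by infinitely many restrictions on their
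digits. If $\lambda$ is not prescribed, null sums already occur for the
simplest self-similar sets. For $1\le k\le p-2$ put
\[
K(p,k):=\Bigl\{\sum_{i\ge1}d_ip^{-i}:d_i\in\{0,1,\dots,k\}\Bigr\}.
\]

\begin{prop}\label{pro:selfsimilar}
Let $p,q$ be multiplicatively independent, $1\le k\le p-2$ and $1\le l\le q-2$.
If
\[
\frac{k}{p-1}+\frac{l}{q-1}<1,
\]
then $K(p,k)+\lambda K(q,l)$ has Lebesgue measure zero for a residual set of
$\lambda>0$. Otherwise it contains an interval for every $\lambda>0$.
\end{prop}

The second alternative is the classical thickness criterion of Newhouse, in the
form given by Astels \cite{As00}. The proposition says that for these sets the
criterion is sharp. For instance, the middle-third Cantor set
$C_{1/3}=2K(3,1)$ and the middle-half Cantor set $C_{1/4}=3K(4,1)$ have
dimension sum $1.13\ldots$, but $C_{1/3}+\lambda C_{1/4}$ is null for a
residual set of $\lambda>0$.

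The closest earlier result we know is due to Nazarov, Peres and Shmerkin
\cite{NPS12}. For a residual set of scalings they showed that the convolution
of the natural measures on $C_{1/3}$ and $\lambda C_{1/4}$ is singular. This
does not decide the measure of the support, and gives no information on a
prescribed scaling. Our proof of Proposition~\ref{pro:selfsimilar} uses their
idea of choosing $\lambda$ extremely close to ratios $q^m/p^n$. It also uses
the gap which opens in the sum when two such powers nearly coincide. That gap is
familiar from work on the lower density of the sum of the sets of integers
with digits $0,1$ in bases $3$ and $4$; see \cite{HM24} and
\cite[Problem~125]{EP}.

\begin{rem}
In Theorem~\ref{thm:main} the digits of $X$ and of $Y$ may be confined to any
prescribed non-empty digit sets $\mathcal D$ and $\mathcal E$. The dimensions
then exceed $\log\#\mathcal D/\log p-\epsilon$ and
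$\log\#\mathcal E/\log q-\epsilon$. One only has to start the construction of
Subsection~\ref{sub:subshifts} from these digit sets. We make no claim about
the unscaled sum of two full missing-digit sets, such as $C_{1/3}+C_{1/4}$.
\end{rem}

\section{Block constructions in two bases}

\subsection{Digit expansions and entropy}

Let $\sigma$ be the left shift on $\{0,\dots,p-1\}^{\N}$, and let
$\pi_p(\omega):=\sum_{i\ge1}\omega_ip^{-i}$. A \emph{subshift} is a non-empty
closed set $\Sigma$ with $\sigma\Sigma\subset\Sigma$. We write $\cL_n(\Sigma)$
for the set of words of length $n$ occurring in elements of $\Sigma$. By
invariance, each of these words is a prefix of an element of $\Sigma$. The
\emph{entropy} of $\Sigma$ is
\[
h(\Sigma):=\lim_{n\to\infty}\frac1n\log\#\cL_n(\Sigma)
=\inf_{n\ge1}\frac1n\log\#\cL_n(\Sigma).
\]
The set $\pi_p(\Sigma)$ is $\times p$-invariant. By
\cite[Proposition~III.1]{Fu67}, the Hausdorff and box dimensions of a
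$\times p$-invariant set agree, and
\begin{equation}\label{eq:dimension}
\dim_H\pi_p(\Sigma)=\frac{h(\Sigma)}{\log p}.
\end{equation}

For a non-empty set $V$ of words of a common length $M$, let $V^m$ and $V^{\N}$
denote the sets of concatenations of $m$ words and of infinitely many words
from $V$. Then
\[
\Sigma(V):=\bigcup_{i=0}^{M-1}\sigma^i(V^{\N})
\]
is a subshift. For each $\omega\in\Sigma(V)$ there is a number
$u\in\{0,\dots,M-1\}$ with $\sigma^u\omega\in V^{\N}$. We call any such $u$ a
\emph{phase} of $\omega$ with respect to $V$.

We shall build subshifts by repeatedly concatenating words and discarding some
of the results. This is a classical device; see, for example, \cite{Gr73}.

\begin{lem}\label{lem:nested}
Let $V_j$, $j\ge j_0$, be non-empty sets of words of lengths $M_j$. Suppose
that $M_j$ divides $M_{j+1}$ and that $V_{j+1}\subset V_j^{M_{j+1}/M_j}$. Then
$\Sigma:=\bigcap_{j\ge j_0}\Sigma(V_j)$ is a subshift, and
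\[
h(\Sigma)\ge\inf_{j\ge j_0}\frac{\log\#V_j}{M_j}.
\]
\end{lem}

\begin{proof}
The subshifts $\Sigma(V_j)$ decrease, so their intersection is a subshift. Since
$\#\cL_{mM_j}(\Sigma(V_j))\ge(\#V_j)^m$ for all $m$, we have
$h(\Sigma(V_j))\ge M_j^{-1}\log\#V_j$. Fix $n$. By compactness,
$\cL_n(\Sigma)=\cL_n(\Sigma(V_j))$ for all large $j$. For such $j$,
\[
\frac1n\log\#\cL_n(\Sigma)\ge h(\Sigma(V_j))\ge\frac{\log\#V_j}{M_j}.
\]
Taking the infimum over $n$ proves the lemma.
\end{proof}

\subsection{Proof of the facts}\label{sub:facts}

\begin{proof}[Proof of Fact~\ref{fact1}]
The upper box dimension of $X\times Y$ is at most the sum of the box dimensions
of $X$ and $Y$, which is $\dim_H X+\dim_H Y<1$. The set $X+\lambda Y$ is a
Lipschitz image of $X\times Y$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact2}]
We have $\dim_H(X\times Y)\ge\dim_H X+\dim_H Y>1$. By Marstrand's theorem
\cite{Ma54}, almost every orthogonal projection of a compact planar set of
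dimension greater than one has positive length.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact3}]
An open set containing the compact set $X+\lambda Y$ contains $X+\lambda'Y$ for
all $\lambda'$ near $\lambda$. Hence $\{\lambda:\Leb(X+\lambda Y)<1/n\}$ is
open for every $n$.
\end{proof}

\subsection{Scales and test frequencies}\label{sub:scales}

Fix $p,q\ge2$, $\epsilon\in(0,1)$ and
$\Lambda=\{\lambda_1,\lambda_2,\dots\}$, where repetitions are allowed. Choose
an integer $C$ with
\begin{equation}\label{eq:C}
2^C\ge8pq^2.
\end{equation}
Let $R_j$ be the least power of two with $R_j\ge j^2$, so that $R_j<2j^2$. Let
$(L_j)$ be any non-decreasing sequence of powers of two with $L_j\ge2^j$. This
sequence will be specified in Section~\ref{sec:sumsets}, differently for the
two theorems. Put
\begin{equation}\label{eq:parameters}
\begin{gathered}
M_j:=R_jL_j,\qquad N_j:=R_j^2L_j,\qquad I_j:=CR_j^2,\\
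\delta_j:=2^{-L_j/R_j^8},\qquad r_j:=p^{-2M_j}.
\end{gathered}
\end{equation}
Since $R_j<2(\log_2L_j)^2$, there is $j_0\ge4$, independent of the choice of
$(L_j)$, such that for all $j\ge j_0$
\begin{equation}\label{eq:large}
R_j\ge C,\qquad L_j\ge R_j^8,\qquad
M_jL_j(I_j+7)\,\delta_j\le\delta_j^{1/2},
\end{equation}
and such that
\begin{equation}\label{eq:budget}
\sum_{j\ge j_0}\frac{6C}{j^2}<\epsilon.
\end{equation}
For $j\ge j_0$ the number $1/\delta_j$ is an integer not exceeding $2^{L_j}$.
Moreover, $\delta_j\to0$.

Let $\Lambda_j:=\{\lambda_i:i\le j,\ |\lambda_i|\le j\}$ and
\[
\Theta_j:=\bigl\{\lambda\,p^{\alpha L_j}q^{\beta L_j}:
\lambda\in\Lambda_j,\ \alpha,\beta\in\Z,\ |\alpha|\le R_j^2,\
0\le\beta\le R_j^2\bigr\}.
\]
We write $\|\cdot\|$ for the distance to the nearest integer. By Dirichlet's
approximation theorem we can fix, for each $\theta\in\Theta_j$, an integer
$k_j(\theta)$ with
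\begin{equation}\label{eq:dirichlet}
1\le k_j(\theta)\le\frac{q^{L_j}}{\delta_j}\le(2q)^{L_j},
\qquad \|k_j(\theta)\theta\|\le\delta_jq^{-L_j}.
\end{equation}
The \emph{test frequencies of level $j$} are the elements of
\[
Z_j:=\bigl\{k_j(\theta)\,\theta\,q^{-iL_j}:
\theta\in\Theta_j,\ 1\le i\le I_j\bigr\}.
\]
What matters is that their number is bounded independently of $L_j$:
\begin{equation}\label{eq:count}
\#Z_j\le j(2R_j^2+1)(R_j^2+1)I_j\le6CjR_j^6.
\end{equation}

\subsection{The two subshifts}\label{sub:subshifts}

For $j\ge j_0$ we define a set $V_j$ of base-$p$ words of length $M_j$ and a set
$W_j$ of base-$q$ words of length $L_j$. We start from the sets of one-letter
words
\[
V_{j_0-1}:=\{0,\dots,p-1\},\qquad W_{j_0-1}:=\{0,\dots,q-1\}.
\]
In each base the word lengths form a non-decreasing sequence of powers of two,
so each length divides the next.

\emph{Base $p$.} Consider all words of length $M_j$ that are concatenations of
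words from $V_{j-1}$. Sort them by their first $CL_j$ digits, noting that
$CL_j\le M_j$ by \eqref{eq:large}. There are at most $p^{CL_j}$ classes. Let
$V_j$ be a largest class. Then:
\begin{itemize}
\item[(P)] All words in $V_j$ have the same first $CL_j$ digits.
\end{itemize}

\emph{Base $q$.} For a base-$q$ word $w=w_1\cdots w_n$, let
$[w]_q:=\sum_{i=1}^nw_iq^{n-i}$ be the integer it represents. Divide $\T$ into
$1/\delta_j$ half-open arcs of length $\delta_j$. Consider all words $w$ of
length $L_j$ that are concatenations of words from $W_{j-1}$. Sort them by
recording, for every $\zeta\in Z_j$, which arc contains $\zeta[w]_q\bmod1$.
There are at most $\delta_j^{-\#Z_j}$ classes. Let $W_j$ be a largest class.
Then:
\begin{itemize}
\item[(Q)] For every $\zeta\in Z_j$, the set $\{\zeta[w]_q\bmod1:w\in W_j\}$
lies in an arc of length $\delta_j$.
\end{itemize}

Finally, we set
\[
\Sigma_X:=\bigcap_{j\ge j_0}\Sigma(V_j),\quad
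\Sigma_Y:=\bigcap_{j\ge j_0}\Sigma(W_j),\quad
X:=\pi_p(\Sigma_X),\quad Y:=\pi_q(\Sigma_Y).
\]

\begin{prop}\label{pro:dimension}
The set $X$ is $\times p$-invariant, the set $Y$ is $\times q$-invariant, and
both have Hausdorff dimension greater than $1-\epsilon$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nested}, $\Sigma_X$ and $\Sigma_Y$ are subshifts, which gives
the invariance.

To a set of base-$p$ words of a common length, assign the logarithm to base $p$
of its cardinality, divided by that length. This ratio equals $1$ for
$V_{j_0-1}$, and forming all concatenations of a given length does not change
it. Passing to a largest class at level $j$ lowers it by at most
\[
\frac{CL_j}{M_j}=\frac{C}{R_j}\le\frac{C}{j^2}.
\]
By \eqref{eq:count}, the corresponding loss in base $q$ is at most
\[
\frac{\#Z_j\,\log(1/\delta_j)}{L_j\log q}\le\frac{\#Z_j}{R_j^8}
\le\frac{6Cj}{R_j^2}\le\frac{6C}{j^2}.
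\]
By \eqref{eq:budget}, the total loss is less than $\epsilon$ in both cases. Now
apply Lemma~\ref{lem:nested} and \eqref{eq:dimension}.
\end{proof}

\section{Analysis of the sumsets}\label{sec:sumsets}

Both theorems rest on one estimate, proved in the first subsection. For each
pair of phases we find a positive integer $\xi$ such that multiplication by
$\xi$ maps both summands into short arcs of $\T$. The sum is then mapped into a
short arc as well.

The difficulty is that there are many more pairs of phases than there are
digits in a block, so we cannot impose a separate restriction for each pair.
Property (P), however, survives multiplication of the frequency by any integer
up to a bound exponential in $L_j$. We use this freedom twice. It allows us to
round the phases to multiples of $L_j$, and to remove the contribution of the
incomplete first block in base $q$. What is left is controlled by the few test
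frequencies in (Q).

The second and third subsections deduce the results for real numbers and for
integers. The last one treats self-similar sets and is independent of the
construction.

\subsection{Common frequencies}

\begin{prop}\label{pro:key}
Let $j\ge j_0$ and $\lambda\in\Lambda_j$, and let $n,n'\in\{0,\dots,N_j\}$. Put
$\rho:=\lambda q^{n'}p^{-n}$. Then the image in $\T$ of
\[
X+\rho Y+[-r_j,r_j]
\]
has Lebesgue measure at most $\delta_j^{1/2}$.
\end{prop}

\begin{proof}
We omit the index $j$ from $R,L,M,N,I,\delta$ and $r$. For $0\le u<M$ and
$0\le v<L$ put
\begin{align*}
X_u&:=\{\pi_p(\omega):\omega\in\Sigma_X,\ \sigma^u\omega\in V_j^{\N}\},\\
Y_v&:=\{\pi_q(\omega):\omega\in\Sigma_Y,\ \sigma^v\omega\in W_j^{\N}\}.
\end{align*}
Every sequence has a phase, so $X=\bigcup_uX_u$ and $Y=\bigcup_vY_v$. Fix $u$
and $v$.

\emph{Choice of the frequency.} Choose $s,t\in\{0,\dots,L-1\}$ and
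$\alpha,\beta\in\Z$ with
\[
u+s-n=\alpha L,\qquad t+n'-v=\beta L.
\]
Then $-N\le\alpha L<M+L$ and $-L<\beta L<N+L$. Hence $|\alpha|\le R^2$ and
$0\le\beta\le R^2$, so that
\[
\theta:=\lambda p^{\alpha L}q^{\beta L}\in\Theta_j.
\]
Define the positive integers
\[
k:=k_j(\theta),\qquad m:=kp^sq^t,\qquad \xi:=mp^u.
\]
By \eqref{eq:dirichlet} we have $m\le(2pq^2)^L$, and by \eqref{eq:C} we have
$p^{CL}\ge(8pq^2)^L$. Since $CL\le M$, it follows that
\begin{equation}\label{eq:size}
mp^{-CL}\le4^{-L}\le\delta,\qquad
\xi r\le\delta\,p^{CL+M}p^{-2M}\le\delta.
\end{equation}

\emph{The first summand.} By (P) there is an interval $J$ of length $p^{-CL}$
such that $p^ux\in J+\Z$ for all $x\in X_u$. Since $m$ is an integer,
$\xi x\in mJ+\Z$. By \eqref{eq:size},
\begin{equation}\label{eq:arcX}
\xi X_u\bmod1\ \text{ lies in an arc of length }\delta.
\end{equation}

\emph{The second summand.} Every $y\in Y_v$ satisfies
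\[
q^vy=b_0+\sum_{i\ge1}b_iq^{-iL},
\]
where $b_0$ is an integer with $0\le b_0<q^L$, and where $b_i=[w^{(i)}]_q$ with
$w^{(i)}\in W_j$ for $i\ge1$. Our choice of $s$ and $t$ gives
\[
\xi\rho q^{-v}=k\lambda p^{u+s-n}q^{t+n'-v}=k\theta.
\]
Consequently,
\begin{equation}\label{eq:split}
\xi\rho y=k\theta b_0+\sum_{i=1}^{I}k\theta q^{-iL}b_i
+k\theta\sum_{i>I}b_iq^{-iL}.
\end{equation}
We treat the three parts in turn.

For the first part, \eqref{eq:dirichlet} gives
$\|k\theta b_0\|\le b_0\|k\theta\|\le\delta$.

In the second part, each coefficient $k\theta q^{-iL}$ belongs to $Z_j$. By (Q),
each of the $I$ terms lies modulo one in an arc of length $\delta$ that does
not depend on $y$.

For the third part we use $\sum_{i>I}b_iq^{-iL}\le q^{-IL}$. Since
$|\lambda|\le j\le2^L$ and $1/\delta\le2^L$, we have
\[
\frac{|k\theta|}{\delta}\le2^L\,(2q)^L\,2^L\,(pq)^N
\le(8pq^2)^N\le q^{CN}=q^{IL}.
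\]
So the third part has absolute value at most $\delta$.

Inserting these bounds in \eqref{eq:split}, we find that
\begin{equation}\label{eq:arcY}
\xi\rho Y_v\bmod1\ \text{ lies in an arc of length }(I+4)\delta.
\end{equation}

\emph{The sum.} By \eqref{eq:size}, \eqref{eq:arcX} and \eqref{eq:arcY},
multiplication by $\xi$ maps $X_u+\rho Y_v+[-r,r]$, modulo one, into an arc of
length $(I+7)\delta$. Multiplication by a positive integer preserves Lebesgue
measure on $\T$. The image of $X_u+\rho Y_v+[-r,r]$ in $\T$ therefore has
measure at most $(I+7)\delta$. There are $ML$ pairs $(u,v)$, and
$ML(I+7)\delta\le\delta^{1/2}$ by \eqref{eq:large}.
\end{proof}

\subsection{Sums of real numbers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon<1$ and $\Lambda\ne\emptyset$. By
\eqref{eq:parameters},
\[
\delta_j^{1/4}=r_j^{\gamma_j},\qquad\text{where }\
\gamma_j:=\frac{\log2}{8R_j^9\log p}>0.
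\]
The exponent $\gamma_j$ does not depend on $L_j$, whereas $r_j\to0$ as
$L_j\to\infty$. Since $\varphi$ has dimension one, we can choose the numbers
$L_j$ successively so large that
\begin{equation}\label{eq:gauge}
\varphi(r_j)\le r_j^{1-\gamma_j}=r_j\delta_j^{-1/4}.
\end{equation}
Let $X$ and $Y$ be the resulting sets. By Proposition~\ref{pro:dimension}, they
have the required invariance and dimensions.

Fix $\lambda\in\Lambda$. Then $\lambda\in\Lambda_j$ for all large $j$. The set
$X+\lambda Y+[-r_j,r_j]$ lies in an interval of length $|\lambda|+3$, which is
covered by at most $|\lambda|+4$ unit intervals. Proposition~\ref{pro:key} with
$n=n'=0$ thus gives
\[
\Leb\bigl(X+\lambda Y+[-r_j,r_j]\bigr)\le(|\lambda|+4)\,\delta_j^{1/2}.
\]
Every interval $[ir_j,(i+1)r_j)$, $i\in\Z$, that meets $X+\lambda Y$ is
contained in this neighbourhood. Hence $X+\lambda Y$ is covered by at most
$(|\lambda|+4)\delta_j^{1/2}/r_j$ intervals of length $r_j$. With
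\eqref{eq:gauge} we conclude that
\[
\cH^\varphi(X+\lambda Y)\le
\liminf_{j\to\infty}\,(|\lambda|+4)\,\delta_j^{1/4}=0.
\]
The last assertion of the theorem is the case $\varphi(r)=r$,
$\Lambda=\{1\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measures}]
Use the construction with $\varphi(r)=r$ and $\Lambda=\{1\}$. Every subshift
carries an ergodic invariant probability measure whose entropy equals that of
the subshift \cite[Chapter~8]{Wa82}. Let $\mu$ and $\nu$ be the images in $\T$
of such measures on $\Sigma_X$ and $\Sigma_Y$. The coding maps are at most
two-to-one, so they preserve entropy. The entropy bounds now follow from
\eqref{eq:dimension} and Proposition~\ref{pro:dimension}. The measure $\mu*\nu$
is carried by the null set $X+Y\bmod1$.
\end{proof}

\subsection{Sums of integers}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Again we may assume $\epsilon<1$. We use the construction with $\Lambda=\{1\}$
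and $L_j=2^j$. Let
\[
A:=\bigcup_{n\ge0}\{[w]_p:w\in\cL_n(\Sigma_X)\},\qquad
B:=\bigcup_{n\ge0}\{[w]_q:w\in\cL_n(\Sigma_Y)\},
\]
where the empty word represents $0$. The words occurring in a subshift are
closed under taking subwords. So an integer belongs to $A$ precisely when its
base-$p$ expansion, without leading zeros, occurs in $\Sigma_X$. For the same
reason $A$ is $\times p$-invariant. Moreover,
\[
\#\cL_n(\Sigma_X)\le\#\bigl(A\cap[0,p^n)\bigr)
\le\sum_{i=0}^n\#\cL_i(\Sigma_X).
\]
Hence $\dim A=h(\Sigma_X)/\log p>1-\epsilon$. The same arguments apply to $B$.

We also need that $\dim B<1$. By Proposition~\ref{pro:key} with $n=n'=0$, the
set $X+Y$ is null, and so is $Y$. Therefore some word does not occur in
$\Sigma_Y$, which implies $h(\Sigma_Y)<\log q$.

Let $T$ be large, and let $j$ be the least index with $N_j\ge1+\log_2T$. For
$j\ge4$ we have $R_j\le2R_{j-1}$, and hence $N_j\le8N_{j-1}$. Thus
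$N_j\le8(1+\log_2T)$. From $2^j\le N_j$ and $j^2\le R_j<2j^2$ we obtain, as
$T\to\infty$,
\begin{equation}\label{eq:level}
M_j=\frac{N_j}{R_j}=o(\log T),\qquad
\log\frac1{\delta_j}=\frac{N_j\log2}{R_j^{10}}
\ge c_1\frac{\log T}{(\log\log T)^{20}},
\end{equation}
with a constant $c_1>0$.

Suppose that $a\in A$, $b\in B$ and $a+b\le T$. Let $n$ be the number of
base-$p$ digits of $a$, and $n'$ the number of base-$q$ digits of $b$, with the
convention that $0$ has no digits. Then $0\le n,n'\le N_j$ and $p^n\le pT$. We
distinguish two cases.

If $n\le2M_j$, then $a<p^{2M_j}$. By \eqref{eq:level}, the number of sums
arising in this way is at most
\begin{equation}\label{eq:short}
p^{2M_j}\,\#(B\cap[0,T])=T^{\dim B+o(1)}.
\end{equation}

Now fix $n>2M_j$ and $n'$. The expansions of $a$ and $b$ are prefixes of
elements of $\Sigma_X$ and $\Sigma_Y$. So there are $x\in X$ and $y\in Y$ with
\[
0\le p^nx-a\le1,\qquad 0\le q^{n'}y-b\le1.
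\]
For every $z\in[a+b,a+b+1)$ this gives
\[
\bigl|p^{-n}z-(x+q^{n'}p^{-n}y)\bigr|\le2p^{-n}\le r_j.
\]
By Proposition~\ref{pro:key}, all the intervals $[a+b,a+b+1)$ belonging to the
pair $(n,n')$ lie in one $p^n$-periodic subset of $\R$, whose measure in a
period is at most $\delta_j^{1/2}p^n$. These intervals are contained in
$[0,T+1]$, and distinct sums give disjoint intervals. The number of such sums is
therefore at most
\begin{equation}\label{eq:long}
\delta_j^{1/2}(T+1+p^n)\le(p+2)\,\delta_j^{1/2}\,T.
\end{equation}

Summing \eqref{eq:long} over $n$ and $n'$ and adding \eqref{eq:short}, we
obtain
\[
\#\bigl((A+B)\cap[0,T]\bigr)\le
(p+2)(N_j+1)^2\,\delta_j^{1/2}\,T+T^{\dim B+o(1)}.
\]
Since $N_j\le8(1+\log_2T)$ and $\dim B<1$, the theorem follows from
\eqref{eq:level}, with any $c<c_1/2$.
\end{proof}

\subsection{Self-similar sets}

\begin{proof}[Proof of Proposition~\ref{pro:selfsimilar}]
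Write $K:=K(p,k)$, $K':=K(q,l)$, $\kappa:=k/(p-1)$ and $\kappa':=l/(q-1)$. For
all integers $n,m\ge0$ we have
\begin{equation}\label{eq:tails}
p^nK\subset\Z+[0,\kappa],\qquad q^mK'\subset\Z+[0,\kappa'].
\end{equation}

Suppose first that $\kappa+\kappa'<1$, and put $\eta:=(1-\kappa-\kappa')/4$.
Consider
\[
G:=\bigcap_{n_0\ge1}\ \bigcup_{n\ge n_0,\ m\ge0}
\{\lambda>0:|\lambda p^n-q^m|<\eta\}.
\]
Since $\log p/\log q$ is irrational, the ratios $q^m/p^n$ with $n\ge n_0$ and
$m\ge0$ are dense in $(0,\infty)$ for every $n_0$. Hence $G$ is residual.

Let $\lambda\in G$. For $x\in K$ and $y\in K'$ we write
\[
p^n(x+\lambda y)=p^nx+q^my+(\lambda p^n-q^m)y.
\]
By \eqref{eq:tails}, there are infinitely many $n$ for which
\[
p^n(K+\lambda K')\subset\Z+[-\eta,\kappa+\kappa'+\eta].
\]
The interval on the right has length $1-2\eta$. For these $n$, the set
$K+\lambda K'$ occupies a proportion at most $1-2\eta$ of every interval of
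length $p^{-n}$. It therefore has no point of density one, and it is null by
the Lebesgue density theorem.

Suppose now that $\kappa+\kappa'\ge1$. By \cite{As00}, the sum of two Cantor
sets of thicknesses $\tau$ and $\tau'$ contains an interval whenever
\[
\frac{\tau}{1+\tau}+\frac{\tau'}{1+\tau'}\ge1.
\]
Remove the gaps of $K$ in order of their generation. A gap of generation $n$
has length $(1-\kappa)p^{-n}$. On each side it is adjacent to the convex hull of
a cylinder of generation $n$, which has length $\kappa p^{-n}$. So the thickness
of $K$ is at least $\kappa/(1-\kappa)$. Likewise, the thickness of $\lambda K'$
is at least $\kappa'/(1-\kappa')$. The left-hand side of the criterion is thus
at least $\kappa+\kappa'\ge1$, and $K+\lambda K'$ contains an interval.
\end{proof}

\end{document}
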